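\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=3cm,right=3cm,top=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{num}{Number}[subsection]
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}[num]{Theorem}
\newtheorem{prop}[num]{Proposition}
\newtheorem{lem}[num]{Lemma}
\newtheorem{cor}[num]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[num]{Definition}
\newtheorem{ex}[num]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
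\newcommand{\cV}{\mathcal{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\wxi}{\widetilde{\Xi}_{G_\C}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\AV}{AV}
\DeclareMathOperator{\spann}{span}

\title{Exact growth of holomorphically extended orbit maps of $K$-finite vectors at the boundary of the crown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
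Orbit maps of $K$-finite vectors in irreducible unitary representations of a connected semisimple Lie group extend holomorphically over the complex crown domain, and Simon showed that they grow at most polynomially at its boundary. We determine their exact radial asymptotics, including the logarithmic factor, for every such representation, every $K$-finite vector and every direction. The exponents are read off from highest weights and the associated variety. As a consequence, the optimal growth exponents of the three complexified Iwasawa components are $1$, $1$ and $2$ for every group. We also prove polynomial growth in all Banach representations, with no assumption on the center.
\end{abstract}

\tableofcontents

\section*{Introduction}
Let $G=K\exp(\p)$ be a non-compact connected semisimple Lie group with arbitrary center, and put
$$\delta(x):=\frac\pi2-r_{\rm spec}(\ad x),\qquad \Omega_\p:=\{x\in\p\mid \delta(x)>0\}.$$
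The orbit map of a $K$-finite vector $v$ in a Hilbert globalization $(\pi,\cH)$ of a Harish-Chandra module extends holomorphically to the universal covering $\wxi$ of the domain $G_\R\exp(i\Omega_\p)K_\C\subseteq G_\C$. This is due to Kr\"otz and Stanton for linear groups \cite{KS04,KS05} and to Simon in general \cite[\S1.2]{Si24}. In particular, $\ee^{i\del\pi(x)}v$ is defined for $x\in\Omega_\p$. By \cite[Thm.~1]{Si24}, there are $C,N>0$ with
\begin{equation}\label{Simon}
\|\ee^{i\del\pi(x)}v\|\le C\,\delta(x)^{-N}\qquad (x\in\Omega_\p),
\end{equation}
provided that $G$ has finite center, or that $\pi$ is a principal series or an irreducible unitary representation. The exponent comes from a compactness argument and is not explicit. Bounds of this kind produce the distribution vectors from which nets of real subspaces are constructed in \cite{FNO23,BN25}.

Exact rates are known for $K$-fixed vectors. After work on ${\rm SL}(2,\R)$ in \cite{BR99} and on groups of real rank one in \cite{KS04}, Kr\"otz and Opdam \cite[\S7]{KO08} computed them at the distinguished boundary of the crown, using Hecke algebras. In this paper we determine the rate for all $K$-finite vectors in all irreducible unitary representations, at all points of $\del\Omega_\p$.

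To state the result, fix $x_0\in\del\Omega_\p$ and put $h:=\frac2\pi x_0$. Let $\g_s$, $|s|\le1$, be the eigenspaces of $\ad h$, and set
$$\g':=\g_{-1}\oplus\g_0\oplus\g_1,\qquad \fk':=\fk\cap\g',\qquad \p':=\p\cap\g'.$$
An element $e\in\g_1$ is a \emph{tripotent} if $H_e:=[\theta e,e]$ satisfies $[H_e,e]=2e$. We allow $e=0$. To a tripotent we attach
$$Z_e:=i(e+\theta e)\in i\fk',\qquad \zeta_e:=\tfrac12\big(H_e+i(e-\theta e)\big)\in\p'_\C .$$
The elements $\zeta_e$ are nilpotent and fall into finitely many orbits of $K'_\C:=\langle\ee^{\ad\fk'_\C}\rangle$. We write $f\preceq e$ if $\zeta_f$ lies in the closure of $K'_\C.\zeta_e$, and $f\prec e$ if moreover $\zeta_f\notin K'_\C.\zeta_e$. For an irreducible unitary $\fk'$-module $\cE$, let $\lambda_e(\cE)$ be the largest eigenvalue of $Z_e$ on $\cE$, and define
$$N_e(\cE):=\lambda_e(\cE)+\rho_e,\qquad \rho_e:=\tfrac14\tr\big|\ad_{\fk'_\C}Z_e\big| .$$
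Thus $N_e(\cE)$ is the value of $\lambda+\rho_{\fk'}$ on the dominant conjugate of $Z_e$, where $\lambda$ is the highest weight of $\cE$. Finally, $\AV(\pi)\subseteq\p_\C$ denotes the associated variety of $\pi$.

\begin{mainthm}\label{thm1}
Let $(\pi,\cH)$ be an irreducible unitary representation of $G$, let $0\ne v\in\cH^{[K]}$ and let $x_0\in\del\Omega_\p$. Then there are $C>0$, $N\ge0$ and $\beta\in\N_0$ such that
$$\|\ee^{it\del\pi(x_0)}v\|^2\sim C\,(1-t)^{-N}\log^\beta\frac1{1-t}\qquad\text{as}\quad t\nearrow1 .$$
If the $\fk'$-module $\cE$ generated by $v$ is irreducible, then
$$N=\max\{N_e(\cE)\mid e\text{ is a tripotent with }\zeta_e\in\AV(\pi)\},$$
and $\beta$ is the largest $m$ for which there is a chain $e_0\prec\dots\prec e_m$ of such tripotents, all attaining the maximum. In general, $(N,\beta)$ is the lexicographic maximum of the pairs belonging to the irreducible submodules of $\cE$.
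\end{mainthm}

A convexity argument then gives the optimal form of (\ref{Simon}) for each $\pi$ and $v$ (Corollary~\ref{corUniform}). For instance, let $\g$ be $\fsl(n,\R)$ or $\mathfrak{sp}(2n,\R)$, let $v$ belong to a $K$-type of highest weight $\lambda$, and write $\lambda+\rho_\fk=(\Lambda_i)$ in the usual coordinates. If $\AV(\pi)$ is the whole nilpotent cone of $\p_\C$, then the optimal pair for the squared norm is
$$N=\sum_i|\Lambda_i|,\qquad \beta=\#\{i\mid\Lambda_i=0\}.$$

In \cite{Si24}, the bound (\ref{Simon}) is deduced from a bound on the complexified Iwasawa components. For $x\in\Omega_\p$ and $k\in K$, the element $g=\exp(-ix)k$ has a decomposition $g=\kappa(g)\alpha(g)\eta(g)\in K_\C A_\C N_\C$. Let $s:=s_{\rm max}^{G_\C}=\|\Ad(\cdot)\|$ be the maximal scale function of $G_\C$. By \cite[Thm.~2]{Si24}, its values on the three components are bounded by some power of $\delta(x)^{-1}$. Arguing in the opposite direction, we obtain the optimal powers.

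\begin{mainthm}\label{thm2}
Uniformly for $x\in\Omega_\p$, one has
$$\sup_{k\in K}s\big(\kappa(\exp(-ix)k)\big)\asymp\sup_{k\in K}s\big(\alpha(\exp(-ix)k)\big)\asymp\delta(x)^{-1},\qquad \sup_{k\in K}s\big(\eta(\exp(-ix)k)\big)\asymp\delta(x)^{-2}.$$
\end{mainthm}

Without unitarity, the rate depends on the chosen norm, and we do not determine it. We do, however, remove the restrictions under which (\ref{Simon}) was known.

\begin{mainthm}\label{thm3}
Let $(\pi,E)$ be a continuous Banach representation of $G$ and let $v\in E$ be a smooth vector which is $K$-finite and $Z(\g)$-finite. Then its orbit map extends holomorphically to $\wxi$, and {\rm(\ref{Simon})} holds for some $C,N>0$.
\end{mainthm}

We now outline the proof of Theorem~\ref{thm1}. The function in question solves a system with a regular singularity at $t=1$. An approach through regular singularities, in the spirit of \cite{CM82,KO08}, was suggested in the introduction of \cite{Si24}. It gives an expansion, but does not tell which term is the leading one. To find that term, we rescale $\g$ by $1-t$ and pass to a limit measure on the nilpotent cone. This step is modelled on the analysis of characters by Barbasch and Vogan \cite{BV80} and on the semiclassical calculus of Nelson and Venkatesh \cite{NV21}, although we use no results from these papers. Finiteness and positivity confine the measure to the orbits of tripotents, where its degree of homogeneity is $N_e(\cE)$. Applying high powers of suitable elements of $\cU(\g)$ to $v$ shows that every tripotent in the associated variety contributes. The power of the logarithm is then found with Kashiwara's theorem. Theorem~\ref{thm3} is proved independently, by an elliptic estimate.

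\section*{Notation}
\begin{itemize}
\item We may assume that $G$ is simply connected. $G_\R$ is its image in the universal complexification $G_\C$.
\item $\theta$ is the Cartan involution, $B$ is the Killing form and $|X|^2:=-B(X,\theta\ol X)$ for $X\in\g_\C$. We fix a maximal abelian subspace $\fa\subseteq\p$ containing $h$ and put $\Omega_\fa:=\fa\cap\Omega_\p$.
\item $\cR=\bigoplus_n\cR_n$ is the symmetric algebra of $\g_\C$, viewed through $B$ as the algebra of polynomials on $\g_\C$. For example, $h(\xi)=B(h,\xi)$. Adjoint actions are denoted by a dot.
\item $(\cU_n)$ is the standard filtration of $\cU(\g)$ and $\sym:\cR\to\cU(\g)$ is the symmetrization.
\item Scalar products are antilinear in the first argument. We write $uv$ for $d\pi(u)v$.
\item For irreducible $\pi$ and $0\neq v\in\cH^{[K]}$, $\AV(\pi)$ is the common zero set of the principal symbols of all $u\in\cU(\g)$ with $uv=0$. It is independent of $v$, and it is a closed $K_\C$-invariant set of nilpotent elements of $\p_\C$ (cf.\ \cite{Vo91}).
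\item $f\sim g$ means $f/g\to1$, and $f\asymp g$ means that $f/g$ and $g/f$ are bounded.
\end{itemize}

\section{Tripotents and nilpotent orbits}
In this section we study the orbits and the measures which will arise in the limit $t\nearrow1$. No representation of $G$ is involved yet.

\subsection{The symmetric pair of a boundary point}
For $0\le s\le1$, let $\fk_s$ and $\p_s$ be the intersections of $\g_s+\g_{-s}$ with $\fk$ and $\p$. For $s>0$, the map $Y\mapsto Y^\sharp:=s^{-1}[h,Y]$ interchanges $\fk_s$ and $\p_s$, and
\begin{equation}\label{rot}
\ee^{it\ad h}Y=\cos(st)Y+i\sin(st)Y^\sharp\qquad(Y\in\fk_s+\p_s).
\end{equation}
Put $c:=\ee^{\frac{\pi i}2\ad h}$, $\h:=\fk_0+\p_1$ and $\q:=\p_0+\fk_1$. Then $\g'=\h\oplus\q$ is the eigenspace decomposition of the reductive Lie algebra $\g'$ under the involution $c^2\theta$. This symmetric pair also appears in \cite[\S2]{KO08}. From (\ref{rot}) we get
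\begin{equation}\label{Cayley}
c\,\fk'_\C=\h_\C,\qquad c\,\p'_\C=\q_\C=c\,\p_\C\cap\ol{c\,\p_\C}.
\end{equation}
Let $H$ be the simply connected group with Lie algebra $\h$, and let $H_\C:=cK'_\C c^{-1}$. We use the following known facts.
\begin{itemize}
\item[(F1)] There are finitely many nilpotent $H_\C$-orbits in $\q_\C$. Every nilpotent $0\ne\xi\in\q_\C$ belongs to an $\fsl_2$-triple $(L,\xi,\xi')$ with $L\in\h_\C$, $\xi'\in\q_\C$ and $[L,\xi]=2\xi$, which is unique up to $H_\C$-conjugacy \cite{KR71}. The real points of each orbit form a finite union of $H$-orbits, each of which is a locally closed submanifold and is Zariski dense in the complex orbit.
\item[(F2)] Every nilpotent $H$-orbit in $\q$ contains an element $\xi$ such that $L:=[\theta\xi,\xi]$ satisfies $[L,\xi]=2\xi$ \cite[\S1]{Se87}.
\end{itemize}
For a tripotent $e$, define
$$L_e:=e-\theta e=-cZ_e\in\h,\qquad \xi_e:=\tfrac12(H_e-e-\theta e)=c\,\zeta_e\in\q,\qquad \cO_e:=H_\C.\xi_e .$$
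If $e\neq0$, then $(H_e,e,-\theta e)$ and $(L_e,\xi_e,-\theta\xi_e)$ are $\fsl_2$-triples spanning the same subalgebra. By (F1), $N_e(\cE)$ depends on $e$ only through $\cO_e$. When $e$ is fixed, $\h(j)$ and $\q(j)$ denote the eigenspaces of $\ad L_e$, and $\h_\pm:=\h(\pm1)+\h(\pm2)$.

\begin{lem}\label{lemTrip}
Let $e$ be a tripotent and $z:=h-\frac12H_e$.
\begin{itemize}
\item[\rm(i)] $z$ commutes with $e$ and $\theta e$, and every joint eigenvalue $(j,s)$ of $(\ad H_e,\ad z)$ satisfies $\frac12|j|+|s|\le1$. The same holds with $L_e$ or $Z_e$ in place of $H_e$. In particular, $j\in\{0,\pm1,\pm2\}$.
\item[\rm(ii)] $\ol{\cO_e}=H_\C.\q_\C(2)$.
\item[\rm(iii)] Every $H_\C$-orbit in $\ol{\cO_e}$ equals $\cO_f$ for a tripotent $f$ with $\xi_f\in\ol{H.\xi_e}$.
\end{itemize}
\end{lem}
\begin{proof}
We may assume $e\ne0$.

(i) The first claim is clear. The elements $\pm H_e$, $L_e$ and $Z_e$ are conjugate under inner automorphisms of the complexified $\fsl_2$, and these fix $z$. So both $z\pm\frac12H_e$ are conjugate to $h$, whose eigenvalues lie in $[-1,1]$.

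(ii) The subspace $\q_\C(2)$ is stable under the parabolic subalgebra $(\h(0)+\h_+)_\C$, so $H_\C.\q_\C(2)$ is closed. Since $[\h(0),\xi_e]=\q(2)$, the orbit $\cO_e$ contains a dense subset of $\q_\C(2)$.

(iii) Let $\p^-:=c^{-1}\q_\C(2)$, the $(-2)$-eigenspace of $\ad Z_e$ in $\p'_\C$, and let $\mathfrak l$ be the centralizer of $Z_e$ in $\fk'$. Then $\p^-+\mathfrak l_\C+\ol{\p^-}$ is the complexification of a reductive Lie algebra of hermitian type. Harish-Chandra's strongly orthogonal roots (cf.\ \cite[Ch.~VIII, \S7]{He78}) provide $\zeta_1,\dots,\zeta_r\in\p^-$ with two properties. The $([\zeta_i,\ol\zeta_i],\zeta_i,\ol\zeta_i)$ are commuting $\fsl_2$-triples, and every element of $\p^-$ is conjugate under $\langle\ee^{\ad\mathfrak l}\rangle$ to some $\sum t_i\zeta_i$ with $t_i\ge0$.

Conjugating the $\zeta_i$, we may assume $\zeta_e=\sum t_i\zeta_i$. As $[\zeta_e,\ol\zeta_e]=-Z_e$ acts on $\zeta_i$ by $2$, all these $t_i$ equal $1$. By (ii), and after rescaling with the torus generated by the $[\zeta_i,\ol\zeta_i]$, every orbit in $\ol{\cO_e}$ contains $c\sum_{i\in I}\zeta_i$ for some $I\subseteq\{1,\dots,r\}$.

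The assignment $\zeta_e\mapsto\sum_{i\in I}\zeta_i$ defines a homomorphism $\varphi_I$ on the $\fsl_2$ of $e$ which commutes with $\theta$ and with complex conjugation. The images of $\varphi_I$ and $\varphi_{I^c}$ commute with each other, and also with $z$ by (i). Moreover $\varphi_I+\varphi_{I^c}$ is the identity. Put $f:=\varphi_I(e)$ and $f':=\varphi_{I^c}(e)$. Then $[h,f]=\frac12[H_e,f]=f$, and likewise for $f'$, so both are tripotents. The given orbit is $\cO_f$, and
$\exp(sL_{f'}).\xi_e=\xi_f+\ee^{2s}\xi_{f'}\to\xi_f$ as $s\to-\infty$.
\end{proof}

\begin{lem}\label{lemPos}
If $O\subseteq\q$ is a nilpotent $H$-orbit on which $h\ge0$, then $O=H.\xi_e$ for a tripotent $e$.
\end{lem}
\begin{proof}
Choose $\xi\in O$ and $L\in\h\cap\p=\p_1$ as in (F2), and write $L=e-\theta e$ with $e\in\g_1$. For $X:=\xi-\theta\xi\in\p_0$ and $Y:=\xi+\theta\xi$, we have
$$[X,L]=-2Y,\qquad[X,Y]=-2L,\qquad[L,Y]=2X .$$
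Hence $(\ad X)^2e=4e$. It suffices to show that $\mathfrak w:=\{f\in\g_1\mid[X,f]=-2f\}$ is zero. Indeed, then $[X,e]=2e$, so $Y=-(e+\theta e)$ and $X=H_e$. This says that $e$ is a tripotent and $\xi=\xi_e$.

Suppose that $\mathfrak w\ne0$, and let $f$ maximize $|[\theta f,f]|^2$ on the unit sphere of $\mathfrak w$. The maximum is positive, since $B(h,[\theta f,f])=|f|^2$. The gradient of this function is $4[[\theta f,f],f]$, which lies in $\mathfrak w$, so it is a positive multiple of $f$. After rescaling, $f$ is a non-zero tripotent. For all $s\in\R$,
$$0\le B\big(\xi,\ee^{s\ad L_f}h+\ee^{-s\ad L_f}h\big)=B(\xi,2h-H_f)+\cosh(2s)B(\xi,H_f).$$
This contradicts $B(\xi,H_f)=\frac12B([X,f],-\theta f)=-|f|^2<0$.
\end{proof}

\subsection{Equivariant measures}
Let $\cE$ be a finite-dimensional unitary $\fk'$-module. By (\ref{Cayley}), $\sigma(L):=c^{-1}L$ defines a representation of $\h$, and hence of $H$, on $\cE$. It has the same submodules, and $\sigma(L_e)=-Z_e$.

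\begin{defin}
An \emph{$\cE$-measure} is a family $\mu=(\mu^{v,w})_{v,w\in\cE}$ of finite complex Borel measures on the nilpotent cone of $\q$, sesquilinear in $(v,w)$, such that $\mu^{v,v}\ge0$ and such that the Radon measures $\nu^{v,w}:=\ee^{2h}\mu^{v,w}$ satisfy
$$\nu^{\sigma(g)v,\sigma(g)w}(g.S)=\nu^{v,w}(S)$$
for $g\in H$ and bounded Borel sets $S$. We say that $v$ \emph{charges} $S$ if $\mu^{v,v}(S)>0$.
\end{defin}

If $S$ is $H$-invariant, the vectors which do not charge $S$ form a submodule. So in an irreducible submodule either all non-zero vectors charge $S$ or none does.

\begin{prop}\label{propMeas}
Let $\mu$ be an $\cE$-measure, let $\cE_1,\cE_2\subseteq\cE$ be irreducible submodules, and let $O$ be an $H$-orbit charged by some vector.
\begin{itemize}
\item[\rm(i)] The measures $\mu^{v,w}$ have analytic densities on $O$. One has $h\ge0$ on $O$, and $O=H.\xi_e$ for a tripotent $e$.
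\item[\rm(ii)] For $v\in\cE_1$, $w\in\cE_2$, $r>0$ and bounded $S\subseteq O$, one has
$\nu^{v,w}(rS)=r^{\frac12(N_e(\cE_1)+N_e(\cE_2))}\nu^{v,w}(S)$.
\item[\rm(iii)] If $\cE_1$ charges $O$, then $N_f(\cE_1)<N_e(\cE_1)$ for all $f\prec e$.
\end{itemize}
\end{prop}
\begin{proof}
(i) The restriction $\nu|_O$ is an invariant distribution section of a homogeneous vector bundle, so it is analytic. Its density with respect to the Euclidean volume of $O$ is a family $(b_\xi)_{\xi\in O}$ of non-zero positive semidefinite forms on $\cE$ with
\begin{equation}\label{dens}
b_{g.\xi}(\sigma(g)v,\sigma(g)w)\cdot{\rm Jac}(g|_{T_\xi O})=b_\xi(v,w).
\end{equation}
Suppose that $h(\xi)<0$ for some $\xi\in O$. Choose $L\in\h$ with $[L,\xi]=2\xi$, and a compact identity neighbourhood $Q\subseteq H$ such that $h\le-a<0$ on $Q.\xi$. By (\ref{dens}), we have $\tr b\ge C^{-1}\ee^{-Cs}$ on $\ee^{2s}Q.\xi=Q\exp(sL).\xi$ for $s\geq0$. On the same set, $\ee^{-2h}\ge\exp(2a\ee^{2s})$. Letting $s\to\infty$ contradicts the finiteness of $\mu$. Now apply Lemma~\ref{lemPos}.

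(ii) Let $\xi:=\xi_e$. By $\fsl_2$-theory and Lemma~\ref{lemTrip}(i), the centralizer of $\xi$ in $\h$ is the sum of $\h_+$ and a subspace of $\h(0)$. Every $X\in\h_+$ acts nilpotently on $T_\xi O$ and on $\cE$. By (\ref{dens}), $\sigma(X)$ is skew with respect to $b_\xi$, so it induces zero on $\cE/\ker b_\xi$. Hence $\sigma(\h_+)\cE\subseteq\ker b_\xi$.

Since $\cE_i$ is irreducible, $\sigma(\h_+)\cE_i$ is the sum of all eigenspaces of $\sigma(L_e)$ in $\cE_i$ except the lowest one, whose eigenvalue is $-\lambda_e(\cE_i)$. Let $g:=\exp(sL_e)$ and $r:=\ee^{2s}$, so that $g.\xi=r\xi$. The trace of $\ad L_e$ is $0$ on $\h$ and $2\rho_e$ on $\h_+$. It is therefore $2\dim O-2\rho_e$ on $T_\xi O=[\h,\xi]$. Thus (\ref{dens}) gives
$$b_{r\xi}(v,w)=r^{\frac12(\lambda_e(\cE_1)+\lambda_e(\cE_2))+\rho_e-\dim O}\,b_\xi(v,w).$$
As dilations commute with $H$, this holds at every point of $O$, and (ii) follows.

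(iii) By Lemma~\ref{lemTrip}(iii), we may assume $\xi_f\in\ol O$. From now on, we grade by $L_f$. Let $0\ne v\in\cE_1$ satisfy $\sigma(L_f)v=-\lambda_f(\cE_1)v$, and regard $\nu_0:=\nu^{v,v}|_O$ as a Radon measure on $\q$. It is invariant under $\exp\h_-$, and its support is $\ol O$ by analyticity. The maps $\gamma_s:=\ee^{-2s}\ee^{s\ad L_f}$, $s\ge0$, fix $\q(2)$ pointwise and contract the other $\q(j)$. By (ii) and equivariance,
\begin{equation}\label{gamma}
\nu_0(\gamma_sS)=\ee^{2s(\lambda_f(\cE_1)-N_e(\cE_1))}\nu_0(S).
\end{equation}
The map $\ad\xi_f$ is injective on $\h_-$. Let $\mathfrak c$ be the orthogonal complement of $[\h_-,\xi_f]$ in $\q$, which is a graded subspace. Then
$$\Psi:\h_-\times\mathfrak c\to\q,\qquad \Psi(Y,y):=\ee^{\ad Y}(\xi_f+y),$$
maps a product $B_1\times B_2$ of small balls around $0$ diffeomorphically onto a neighbourhood of $\xi_f$. By $\exp\h_-$-invariance, $\nu_0$ takes the form $dY\otimes\nu_1$ in this chart, and $0<\nu_1(B_2)<\infty$. We have $\gamma_s\Psi(Y,y)=\Psi(\ee^{s\ad L_f}Y,\gamma_sy)$, and $\ee^{s\ad L_f}$ has determinant $\ee^{-2s\rho_f}$ on $\h_-$. Hence (\ref{gamma}) yields
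$$\nu_1(\gamma_sB_2)=\ee^{2s(N_f(\cE_1)-N_e(\cE_1))}\nu_1(B_2).$$
As $s\to\infty$, the sets $\gamma_sB_2$ decrease to $B_2\cap\q(2)$. This is a $\nu_1$-null set, because $H.\q(2)\subseteq\ol{\cO_f}$ does not meet $O$. So the exponent is negative.
\end{proof}

\section{Asymptotic expansions at the boundary of the crown}
In this section and the next, $(\pi,\cH)$ is irreducible and unitary, and $V:=\cH^{[K]}$. For $0<\eps\le\frac\pi2$, put
$$T_\eps:=\ee^{i(\frac\pi2-\eps)\del\pi(h)},\qquad c_\eps:=\ee^{-i\eps\ad h}c .$$
The extension of the orbit map to $\wxi$ is $G$-equivariant, so $T_\eps V\subseteq\cH^\infty$. By analytic continuation from $\exp(\R h)$,
\begin{equation}\label{comm}
T_\eps uv=(c_\eps u)T_\eps v\qquad(u\in\cU(\g),\ v\in V).
\end{equation}
For $P\in\cR_n$ and $v,w\in V$, define
$$\Op(P):=(i\eps)^n\sym(P),\qquad m^{v,w}(P):=\langle T_\eps v,\Op(P)T_\eps w\rangle,$$
and extend these linearly to $\cR$. The formal adjoint of $\Op(P)$ is $\Op(\ol P)$, and $-\eps\del_\eps T_\eps=\Op(h)T_\eps$.

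\subsection{The regular singularity}
Let $\cF\subseteq V$ be an irreducible $K$-submodule. The spaces $V_k:=\cU_k\cF$ are $K$-invariant and exhaust $V$. We write $\C\{\eps\}$ for the ring of convergent power series.

\begin{prop}\label{propODE}
There are a finite set $A\subseteq\C$ and $j_0\in\N_0$ such that, for all $k,l$ and all $v\in V_k$, $w\in V_l$,
$$\eps^{k+l}\langle T_\eps v,T_\eps w\rangle\in\cA:=\sum_{a\in A}\sum_{j\le j_0}\eps^a\log^j(1/\eps)\,\C\{\eps\}.$$
\end{prop}
\begin{proof}
Let $\cL_n$ be the $\C\{\eps\}$-module of germs at $0^+$ generated by the $m^{v,w}(P)$ with $v,w\in\cF$ and $\deg P\le n$, and let $\cL:=\bigcup_n\cL_n$. Then $\cL_n$ contains $\eps^n\langle T_\eps v,uT_\eps w\rangle$ for $u\in\cU_n$ and $v,w\in\cF$. So $\cL$ is stable under $\eps\del_\eps$, and by (\ref{comm}) it contains the functions in the statement. It suffices to show that $\cL$ is finitely generated. A vector $\mathbf f$ of generators then satisfies $\eps\mathbf f'=M(\eps)\mathbf f$ with $M$ holomorphic at $0$, and the solutions of such a system have the asserted form \cite[Ch.~4]{CL55}.

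The image of the map
$$\Theta_n:\ol\cF\otimes\cF\otimes\cR_n\to\cL_n/\cL_{n-1},\qquad v\otimes w\otimes P\mapsto m^{v,w}(P),$$
generates its target. We show that $\Theta_n=0$ for large $n$. Let $X\in\p_0^\perp=\fk+\sum_{s>0}\p_s$. For $0<s\le1$, the functions $\cos(s(\frac\pi2-\eps))$ and $\sin(s(\frac\pi2-\eps))$ vanish at most to first order at $\eps=0$. By (\ref{rot}), $\eps X$ is therefore a $\C\{\eps\}$-linear combination of elements $c_\eps Y$ and $\ol{c_\eps Y}$ with $Y\in\fk$. For $u\in\cU_{n-1}$,
\begin{align*}
\langle T_\eps v,(c_\eps Y)uT_\eps w\rangle&=\langle T_\eps v,uT_\eps Yw\rangle+\langle T_\eps v,[c_\eps Y,u]T_\eps w\rangle,\\
\langle T_\eps v,(\ol{c_\eps Y})uT_\eps w\rangle&=-\langle T_\eps Yv,uT_\eps w\rangle .
\end{align*}
Thus $\Theta_n$ vanishes when $P\in\p_0^\perp\cR_{n-1}$. Since $Z(\g)$ acts by scalars, it also vanishes when $P$ is divisible by a $G$-invariant of positive degree. Let $J\subseteq\cR$ be the ideal generated by $\p_0^\perp$ and these invariants. The map $\Theta_n$ is invariant under the compact group $K_0:=Z_K(h)/Z(G)$, so it factors through the degree $n$ part of $(\ol\cF\otimes\cF\otimes\cR/J)^{K_0}$.

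This space is finite-dimensional. Indeed, by Hilbert's finiteness theorem, $(\ol\cF\otimes\cF\otimes\C[\p_0])^{K_0}$ is a finite module over $\C[\p_0]^{K_0}$. The latter ring embeds into $\C[\fa]$, which is finite over $\cR^G$ because $\fa_\C$ contains no non-zero nilpotent element.
\end{proof}

By (\ref{comm}), it follows that $m^{v,w}(P)\in\eps^{-k-l}\cA$ for all $v\in V_k$, $w\in V_l$ and $P\in\cR$.

\begin{defin}
Put $\omega_{N,\beta}:=\eps^{-N}\log^\beta(1/\eps)$. A non-zero finite sum $\varphi$ of elements of spaces $\eps^a\log^j(1/\eps)\C\{\eps\}$ can be written uniquely as
$$\varphi=\omega_{N,\beta}\Big(\sum_{b\in\R}a_b\,\eps^{-ib}+o(1)\Big),$$
where the sum is finite and non-zero. We call $\ord\varphi:=(N,\beta)$ the \emph{order} of $\varphi$, and order $\R\times\Z$ lexicographically. Then $\ord(\varphi\psi)=\ord\varphi+\ord\psi$, and $\ord\varphi\le(N,\beta)$ is equivalent to $\varphi=O(\omega_{N,\beta})$. The order of $0\neq v\in V$ is $\ord v:=\ord\|T_\eps v\|^2$, and its first component is denoted by $N(v)$. We set $\ord0:=-\infty$.
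\end{defin}

\begin{lem}\label{lemOrd}
Let $v\in V$ have order at most $(N,\beta)$. For $u\in\cU_n$, both $\|T_\eps uv\|^2$ and $\|uT_\eps v\|^2$ are $O(\eps^{-2n}\omega_{N,\beta})$. For $Y\in\fk'$, one has $\ord Yv\le\ord v$.
\end{lem}
\begin{proof}
Let $v\in V_k$. Let $D$ be either $i\eps X$ with $X\in\g$, or $iL$ with $L\in\h$. In both cases $c_\eps^{-1}D\in\fk_\C+\eps\,\C\{\eps\}\otimes\g$. Hence $(c_\eps^{-1}D)^nv\in\sum_j\eps^j\C\{\eps\}V_{k+j}$, and
$$a_n:=\|D^nT_\eps v\|^2\in\eps^{-2k}\cA\qquad\text{for all }n .$$
So both components of $\ord a_n$ are bounded above. Since $D$ is symmetric, $a_n^2\le a_{n-1}a_{n+1}$. Unless $a_1=0$, the differences $\ord a_{n+1}-\ord a_n$ thus form a non-decreasing sequence. If its first term were positive, one of the components of $\ord a_n$ would tend to $\infty$. Therefore $\ord a_1\le\ord a_0$.

For $D=i\eps X$, this and (\ref{comm}) give the first claim for $n=1$. The general case follows by induction. The second claim follows from the two cases together, since $c_\eps Y\in\h_\C+O(\eps)$.
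\end{proof}

Consequently, all non-zero vectors in an irreducible $\fk'$-submodule $\cE\subseteq V$ have the same order, denoted by $(N(\cE),\beta(\cE))$. The order of an arbitrary vector is the maximum of the orders of the irreducible submodules of the $\fk'$-module it generates.

\subsection{The limit measure}
Let $\cE\subseteq V$ be a finite-dimensional $\fk'$-submodule whose elements have order at most $(N,\beta)$, and put $\omega:=\omega_{N,\beta}$. Let $v,w\in\cE$. By Lemma~\ref{lemOrd}, $m^{v,w}(P)=O(\omega)$, and replacing $\Op(P)\Op(Q)$ by $\Op(PQ)$ in such a matrix coefficient causes an error $O(\eps\omega)$. For $L\in\h$, (\ref{comm}) gives
\begin{equation}\label{Lact}
LT_\eps w=T_\eps\sigma(L)w+\Op([h,L])T_\eps w+\eps^2X_\eps T_\eps w,
\end{equation}
with $X_\eps\in\g_\C$ bounded. We obtain the following relations, \emph{each up to an error $O(\eps\omega)$}:
\begin{align}
m^{v,w}(P\cdot cQ)&\equiv0\quad\text{if $Q$ is the principal symbol of some $u$ with $uw=0$},\label{R1}\\
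m^{v,w}\big(\ee^{2h}L.(\ee^{-2h}P)\big)&\equiv-m^{\sigma(L)v,w}(P)-m^{v,\sigma(L)w}(P)\qquad(L\in\h),\label{R2}\\
-\eps\del_\eps\,m^{v,w}(P)&\equiv m^{v,w}\big((2h-n)P\big)\qquad(P\in\cR_n).\label{R3}
\end{align}
Here (\ref{R1}) comes from $(c_\eps u)T_\eps w=0$. For (\ref{R2}), insert (\ref{Lact}) into $m^{v,w}(L.P)=\langle T_\eps v,[L,\Op(P)]T_\eps w\rangle$ and note that $\ee^{2h}L.(\ee^{-2h}P)=L.P+2[h,L]P$. Relation (\ref{R3}) follows by differentiation. We put
$$\cV:=c\AV(\pi)\cap\q_\C,$$
so that $\zeta_e\in\AV(\pi)$ if and only if $\cO_e\subseteq\cV$.

\begin{thm}\label{thmLimit}
There is an $\cE$-measure $\mu$ on $\cV\cap\q$, with finite moments, such that
$$\lim_{\eps\to0}\omega^{-1}m^{v,w}(P)=\int P\,d\mu^{v,w}\qquad(v,w\in\cE,\ P\in\cR).$$
If an irreducible submodule $\cE_1\subseteq\cE$ charges $H.\xi_e$, then $N_e(\cE_1)=N$.
\end{thm}
\begin{proof}
For $X\in\g$, put $\chi_\eps^{v,w}(X):=\omega^{-1}\langle T_\eps v,\pi(\exp\eps X)T_\eps w\rangle$. The formula for the differential of $\exp$ and Lemma~\ref{lemOrd} give, locally uniformly in $X$,
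$$\del_{Y_1}\cdots\del_{Y_n}\chi_\eps^{v,w}(X)=\omega^{-1}\eps^n\langle T_\eps v,\pi(\exp\eps X)Y_1\cdots Y_nT_\eps w\rangle+O(\eps)=O(1).$$
So along some sequence $\eps\to0$, all $\chi_\eps^{v,w}$ converge in $C^\infty(\g)$, say to $\chi^{v,w}$. Since $\exp(-\eps X)\exp(\eps Y)=\exp(\eps(Y-X))\exp(O(\eps^2))$, we have
$$\sum_{j,k}\ol a_ja_k\chi_\eps^{v,v}(X_k-X_j)=\omega^{-1}\Big\|\sum_ka_k\pi(\exp\eps X_k)T_\eps v\Big\|^2+O(\eps).$$
Hence $\chi^{v,v}$ is positive definite on the vector group $\g$. By Bochner's theorem and polarization,
$$\chi^{v,w}(X)=\int_\g\ee^{-iB(X,\xi)}\,d\mu^{v,w}(\xi),\qquad\mu^{v,v}\ge0 .$$
These measures have finite moments, and the asserted limit holds along our sequence. By (\ref{R1}) with $P=\ol{cQ}$, the measure $\mu^{w,w}$ lives on $\g\cap c\AV(\pi)$, which equals $\cV\cap\q$ by (\ref{Cayley}).

Repeating the derivation of (\ref{R2}) with $\pi(\exp\eps X)$ in place of $\Op(P)$, and passing to the limit, gives
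$$\mu^{v,w}\big(\ee^{2h}L.(\ee^{-2h}P)\big)+\mu^{\sigma(L)v,w}(P)+\mu^{v,\sigma(L)w}(P)=0$$
for $P=\ee^{-iB(X,\cdot)}$. By Fourier inversion, this holds for all $P\in C_c^\infty(\g)$. As $H$ is connected, $\mu$ is an $\cE$-measure.

Now let $v\in\cE_1$ and $w\in\cE_2$, with $\cE_1,\cE_2$ irreducible. Write
$$\omega^{-1}m^{v,w}(P)=\sum_ba_b(P)\eps^{-ib}+o(1),$$
where $b$ runs through a finite subset of $\R$ which does not depend on $P$. We may assume that each $\eps^{-ib}$ tends to some $u_b$ along our sequence, so that $|u_b|=1$. Let $P\in\cR_n$ and $(a)_k:=a(a+1)\cdots(a+k-1)$. By (\ref{R3}),
$$a_b((2h)^kP)=(N+ib+n)_k\,a_b(P).$$
For a charged orbit $O$, let $N_O\in\R$ be the degree in Proposition~\ref{propMeas}(ii). Then $\int_OP\ee^{-2rh}d\nu^{v,w}=r^{-N_O-n}\int_OP\,d\mu^{v,w}$ for $r\ge1$. Differentiating $k$ times at $r=1$ and summing over $O$, we find
$$\sum_bu_b\,(N+ib+n)_k\,a_b(P)=\int(2h)^kP\,d\mu^{v,w}=\sum_O(N_O+n)_k\int_OP\,d\mu^{v,w}\qquad(k\in\N_0).$$
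The sequences $k\mapsto(a)_k$, $a\in\C$, are linearly independent, being the derivatives at $0$ of the functions $(1-z)^{-a}$. Hence $a_b=0$ for $b\ne0$, so the full limit exists. Taking $v=w$ and $P=1$ shows that $N_O=N$ for every orbit $O$ charged by $v$.
\end{proof}

\begin{cor}\label{corLimit}
If $v\in V$ has order $(N,\beta)$, then $\|T_\eps v\|^2\sim C\omega_{N,\beta}$ for some $C>0$. For every irreducible $\fk'$-submodule $\cE\subseteq V$, there is a tripotent $e$ with $\cO_e\subseteq\cV$ and
$$N(\cE)=N_e(\cE)\ge N_f(\cE)\qquad\text{for all }f\preceq e .$$
\end{cor}
\begin{proof}
The limit of $\omega_{N,\beta}^{-1}\|T_\eps v\|^2$ exists by Theorem~\ref{thmLimit}, and it is non-zero by the definition of the order. So $v$ charges some orbit. Now use Proposition~\ref{propMeas} and Theorem~\ref{thmLimit}.
\end{proof}

\section{Determination of the exponents}
We fix an irreducible $\fk'$-submodule $\cE\subseteq V$ of order $(N,\beta)$. An $H_\C$-orbit is called \emph{extremal} if it has the form $\cO_e\subseteq\cV$ with $N_e(\cE)=N$. To prove Theorem~\ref{thm1}, it remains to show that $N\ge N_e(\cE)$ whenever $\cO_e\subseteq\cV$, and that $\beta$ is the maximal length of a chain of extremal orbits.

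\subsection{The leading coefficients}
For $v,w\in\cE$, let $\ell_j^{v,w}(P)$ be the coefficient of $\omega_{N,j}$ in the expansion of $m^{v,w}(P)$. We regard $\ell_j^{v,w}$ as the linear form $P\ee^{-2h}\mapsto\ell_j^{v,w}(P)$ on $\cR\ee^{-2h}$. The algebra $\cD$ of polynomial differential operators on $\g_\C$ acts on the algebraic dual of $\cR\ee^{-2h}$ by the same rules as on distributions. The \emph{support} of an element of a $\cD$-module is the zero set of its annihilator in $\cR$. It is not enlarged by the action of $\cD$.

Let $\vartheta_L$ be the vector field $\xi\mapsto[L,\xi]$, and let $\mathsf E$ be the Euler vector field. Errors $O(\eps\omega_{N,\beta})$ do not contribute to the $\ell_j$. Thus (\ref{R2}) and (\ref{R3}) become
\begin{equation}\label{Deq}
\vartheta_L\ell_j^{v,w}=-\ell_j^{\sigma(L)v,w}-\ell_j^{v,\sigma(L)w}\quad(L\in\h),\qquad
\mathsf E\,\ell_j^{v,w}=(N-\dim\g)\,\ell_j^{v,w}+(j+1)\,\ell_{j+1}^{v,w}.
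\end{equation}
Let $W_j$ be the span of all $\ell_i^{v,w}$ with $i\ge j$. Let $J_j\subseteq\cR$ be its annihilator and $S_j$ the zero set of $J_j$. By (\ref{Deq}), the ideal $J_j$ is homogeneous and $\h$-stable, and $S_j=\bigcup_{v,w}\supp\ell_j^{v,w}$, where it suffices to let $v,w$ run through a basis. The ideal is stable under complex conjugation, since $\ol{\ell_j^{v,w}(P)}=\ell_j^{w,v}(\ol P)$. Together with (\ref{R1}) and (\ref{Cayley}), this shows that
$$\cV\supseteq S_0\supseteq S_1\supseteq\dots\supseteq S_\beta\ne\emptyset=S_{\beta+1}$$
are closed unions of finitely many $H_\C$-orbits.

For $P\in\cR_n$ and $v\in\cE$, put $P*v:=i^n\sym(c^{-1}P)v$. The map $\cR_n\otimes\cE\to V$ so defined is $\h$-equivariant, where $\h$ acts on $\cE$ and $V$ through $\sigma$. Since $\eps^nT_\eps(P*v)=\Op(\ee^{-i\eps\ad h}P)T_\eps v$, we have
\begin{equation}\label{star}
\eps^{2n}m^{P*v,Q*w}(R)=m^{v,w}(\ol PQR)+O(\eps\omega_{N,\beta})\qquad(P,Q\in\cR_n,\ R\in\cR).
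\end{equation}
We shall use the following observation twice. Suppose that an $\h$-submodule $\cP\subseteq\cR_n$ does not vanish at $\xi_e$. Then it contains an element $\Delta$ with
\begin{equation}\label{Delta}
\Delta(\xi_e)\ne0\qquad\text{and}\qquad L_e.\Delta=-2n\Delta .
\end{equation}
Indeed, $[L_e,\xi_e]=2\xi_e$ forces all eigenvectors with other eigenvalues to vanish at $\xi_e$.

\subsection{The power of the distance}
We begin with a crude lower bound, in which the term $\rho_e$ is missing. The first part of the proof is an infinitesimal form of the unipotent parametrization of the crown of ${\rm SL}(2,\R)$ in \cite[\S3.2]{KO08}.

\begin{lem}\label{lemCrude}
Let $e\ne0$ be a tripotent and let $0\ne w\in V$ satisfy $Z_ew=mw$. Then $N(w)\ge m$.
\end{lem}
\begin{proof}
Suppose first that $h=\frac12H_e$. The elements $X:=\frac i2L_e$, $Y:=\frac12Z_e$ and $D:=ih-Y$ act by symmetric operators, and $[D,X]=-iD$. For $0\le t<\frac\pi2$, put
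$$u(t):=\Big(\frac{\cos t}{1+\sin t}\Big)^{m/2}\ee^{it\del\pi(h)}w,\qquad F:=\|u\|^2 .$$
By (\ref{rot}) and (\ref{comm}), $(\cos t\,Y+i\sin t\,X)u=\frac m2u$. Therefore
$$u'=\Big(ih-\frac m{2\cos t}\Big)u=(D-i\tan t\,X)u .$$
This gives $F'=2\langle u,Du\rangle$ and $F''+\tan t\,F'=4\|Du\|^2\ge(F')^2/F$. Hence $(\log F)'/\cos t$ is non-decreasing, so $\log F$ is bounded below. Thus $N(w)\ge m$.

In general, put $h_s:=\frac12H_e+s(h-\frac12H_e)$ for $|s|\le1$. By Lemma~\ref{lemTrip}(i), $\frac\pi2h_s\in\del\Omega_\p$. Let $n(s)$ be the exponent $N(w)$ formed with $h_s$ in place of $h$. By the spectral theorem and H\"older's inequality, $\log\|\ee^{it\del\pi(h_s)}w\|$ is convex in $s$. So $n$ is convex.

By Corollary~\ref{corLimit}, $n(s)$ is the sum of a half-integer and an eigenvalue on $\spann\pi(K)w$ of some $Z\in i\fk$ whose $\ad$-eigenvalues lie in $\{0,\pm1,\pm2\}$. Such elements $Z$ form finitely many $K$-orbits. Thus $n$ takes only countably many values. Being convex, it is constant on $(-1,1)$, and hence $n(1)\ge n(0)\ge m$.
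\end{proof}

\begin{prop}\label{propLower}
If $\cO_e\subseteq\cV$, then $N\ge N_e(\cE)$. If equality holds, then $\cO_e\subseteq S_0$.
\end{prop}
\begin{proof}
For $e=0$, this follows from Corollary~\ref{corLimit} and the fact that $S_0$ is a non-empty closed cone. Let $e\ne0$, and let $\mathcal Y$ be the union of the nilpotent orbits in $\q_\C$ whose closure does not contain $\xi_e$. It is a closed cone. So, for some $n\ge1$, the $\h$-module
$$\cP:=\{P\in S^n(\q_\C)\mid P|_{\mathcal Y}=0\}$$
does not vanish at $\xi_e$. Choose $\Delta\in\cP$ as in (\ref{Delta}).

If $\cO_f\subseteq\mathcal Y$, then all eigenvalues of $L_f$ on $\cP$ are at least $-2n+1$. Indeed, grading by $L_f$, an eigenvector for $-2n$ lies in $S^n(\q_\C(-2))$. It therefore does not vanish on $\q_\C(2)$, which is contained in $\ol{\cO_f}$.

Choose $0\ne v\in\cE$ with $Z_ev=\lambda_e(\cE)v$ and put $w_k:=\Delta^k*v$. Since $c^{-1}\Delta^k$ does not vanish at $\zeta_e\in\AV(\pi)$, we have $w_k\ne0$. It is an eigenvector of $Z_e$ with eigenvalue $\lambda_e(\cE)+2nk$. Let $\cE_k$ be an irreducible summand of the $\fk'$-module generated by $w_k$. The component of $w_k$ in $\cE_k$ is non-zero, so, using Lemma~\ref{lemCrude},
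\begin{equation}\label{amp}
N_e(\cE_k)\ge N_e(\cE)+2nk\qquad\text{and}\qquad N(\cE_k)\ge\lambda_e(\cE)+2nk .
\end{equation}
Let $f$ be the tripotent which Corollary~\ref{corLimit} attaches to $\cE_k$. The module $\cE_k$ is a subquotient of $\cP^{\otimes k}\otimes\cE$. If $\cO_f\subseteq\mathcal Y$, it follows that
$$N(\cE_k)=N_f(\cE_k)\le N_f(\cE)+(2n-1)k .$$
For large $k$ this contradicts (\ref{amp}), because $N_f(\cE)$ takes only finitely many values. So $e\preceq f$ for large $k$. Lemma~\ref{lemOrd}, Corollary~\ref{corLimit} and (\ref{amp}) now give
$$N+2nk\ge N(w_k)\ge N(\cE_k)\ge N_e(\cE_k)\ge N_e(\cE)+2nk .$$

If $N=N_e(\cE)$, then $N(w_k)=N+2nk$ for all large $k$. By Corollary~\ref{corLimit} and (\ref{star}), some $\ell_j^{v,v}(\ol\Delta{}^k\Delta^k)$ is non-zero. So no power of $\Delta$ lies in $J_0$. Hence $S_0\not\subseteq\mathcal Y$, which means $\cO_e\subseteq S_0$.
\end{proof}

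\subsection{The power of the logarithm}
An orbit has \emph{level} $j$ if it is contained in $S_j\setminus S_{j+1}$. Note that an orbit in $S_j$ is open in $S_j$ if and only if it lies in the closure of no other orbit in $S_j$.

\begin{lem}\label{lemD}
An orbit $\cO$ which is open in $S_j$ has level $j$.
\end{lem}
\begin{proof}
By (\ref{Deq}), $\mathsf E$ and the $\vartheta_L$, $L\in\h_\C$, act locally finitely on $\cM:=\cD W_j$. For semisimple $L$, the operator $\vartheta_L$ acts semisimply. The nilpotent part $\mathsf N$ of $\mathsf E$ on $\cM$ commutes with $\cD$, because $\ad\mathsf E$ is diagonalizable on $\cD$. Moreover, $\mathsf NW_j=W_{j+1}$. As $S_{j+1}$ is $H_\C$-invariant, it suffices to show that $\mathsf N\cM$ vanishes at the generic point of $\cO$.

Let $I$ be the ideal of $\ol\cO$ and $\cM^I:=\{u\in\cM\mid Iu=0\}$. Outside $S_j\setminus\cO$, the module $\cM$ is supported on the smooth closed subvariety $\cO$. By Kashiwara's theorem \cite[Thm.~1.6.1]{HTT08}, it is generated there, as a $\cD$-module, by $\cM^I$. So we need only show that $\mathsf NW$ vanishes at the generic point of $\cO$, for each finite-dimensional $W\subseteq\cM^I$ stable under $\mathsf E$ and the $\vartheta_L$.

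Let $\xi\in\cO$, with maximal ideal $\mathfrak m_\xi\subseteq\cR$, and choose a semisimple $L\in\h_\C$ with $[L,\xi]=2\xi$. The vector field $\mathsf K:=2\mathsf E-\vartheta_L$ is tangent to $\cO$ and vanishes at $\xi$. Choose $L_i\in\h_\C$ such that the $\vartheta_{L_i}(\xi)$ form a basis of $T_\xi\cO$. By Cramer's rule,
$$q\,\mathsf K=\sum_ia_i\vartheta_{L_i}+\sum_ky_k\del_k\qquad\text{with}\quad q\in1+\mathfrak m_\xi,\quad a_i\in\mathfrak m_\xi,\quad y_k\in I,$$
where the $\del_k$ are the coordinate derivatives. For $u\in W$ we have $y_k\del_ku=-(\del_ky_k)u$. Hence $(\mathsf K-a)W\subseteq\mathfrak m_\xi W$ for some $a\in\C$. The nilpotent part of $\mathsf K$ on $W$ is $2\mathsf N$, so
$$\mathsf NW\subseteq(\mathsf K-a)W\subseteq\mathfrak m_\xi W\qquad\text{for all }\xi\in\cO .$$
The finitely generated $\cR/I$-module $\cR W$ is free over a dense open subset of $\cO$. Therefore $\mathsf NW$ vanishes on this subset.
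\end{proof}

\begin{lem}\label{lemLevel}
An orbit $\cO$ of level $j$ is extremal if and only if it is open in $S_j$.
\end{lem}
\begin{proof}
Choose $n$ such that $\cP:=J_{j+1}\cap\cR_n$ does not vanish on $\cO$, and let $\cE'$ be the span of $\cP*\cE$. For $P\in\cP$ and $i>j$, we have $\ell_i^{v,v}(\ol PP)=0$. By (\ref{star}) and Corollary~\ref{corLimit}, all elements of $\cE'$ have order at most $(N+2n,j)$. Theorem~\ref{thmLimit} provides an $\cE'$-measure $\mu$ with
\begin{equation}\label{mom}
\int R\,d\mu^{P*v,Q*w}=\ell_j^{v,w}(\ol PQR)\qquad(P,Q\in\cP,\ R\in\cR).
\end{equation}
Taking $R=\ol R_0R_0$ with $R_0$ in the annihilator of $\ell_j^{v,v}$, we see that
\begin{equation}\label{supp}
\supp\mu^{P*v,P*v}\subseteq\supp\ell_j^{v,v}\subseteq S_j .
\end{equation}
Let $\cO'$ be an orbit which is open in $S_j$ and whose closure contains $\cO$. We claim:
\begin{itemize}
\item[($*$)] If $\cO'\subseteq\supp\ell_j^{v,w}$, and $P\in\cP$ is such that $\ol PP$ does not vanish identically on $\cO'$, then $P*v$ charges $\cO'$.
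\end{itemize}
Otherwise, $\mu^{P*v,P*w}$ would live on the Zariski closed set $S_j\setminus\cO'$. By (\ref{mom}), the ideal of this set, multiplied by $\ol PP$, would annihilate $\ell_j^{v,w}$. This is impossible since $\cO'$ is irreducible.

The hypotheses of ($*$) are satisfied for some $v,w$ and some real $P\in\cP$. So some irreducible submodule $\cE_1\subseteq\cE'$ charges $\cO'$. By Proposition~\ref{propMeas} and Theorem~\ref{thmLimit}, $\cO'=\cO_e$ for a tripotent $e$, and
$$N+2n=N_e(\cE_1)\le N_e(\cE)+2n,$$
because the eigenvalues of $L_e$ on $\cR_n$ are at least $-2n$. By Proposition~\ref{propLower}, $\cO'$ is extremal. This proves one implication.

Conversely, suppose that $\cO=\cO_f$ is extremal and $\cO\ne\cO'$, so that $f\prec e$. The vectors $v\in\cE$ for which no element of $\cP*v$ charges $\cO'$ form a proper submodule, which is therefore zero. By (\ref{supp}), Proposition~\ref{propMeas}(i) and (F1), it follows that $\cO'\subseteq\supp\ell_j^{v,v}$ for every $0\ne v\in\cE$.

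Choose $v\neq0$ with $Z_fv=\lambda_f(\cE)v$, and choose $\Delta\in\cP$ as in (\ref{Delta}) for the tripotent $f$. Then $\ol\Delta\Delta$ does not vanish at $\xi_f\in\ol{\cO'}$. By ($*$), the vector $\Delta*v$ charges $\cO'$, and so does its component in some irreducible summand $\cE_2$ of $\cE'$. This component is an eigenvector of $Z_f$ with eigenvalue $\lambda_f(\cE)+2n$. Hence
$$N_f(\cE_2)\ge N_f(\cE)+2n=N+2n=N_e(\cE_2),$$
which contradicts Proposition~\ref{propMeas}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Put $\eps=\frac\pi2(1-t)$. The existence of the asymptotics and the reduction to irreducible $\cE$ are given by Corollary~\ref{corLimit} and Lemma~\ref{lemOrd}. The formula for $N$ follows from Corollary~\ref{corLimit} and Proposition~\ref{propLower}.

By Proposition~\ref{propLower}, every extremal orbit has a level in $\{0,\dots,\beta\}$. If $\cO_f$ and $\cO_e$ are extremal and $f\prec e$, then Lemma~\ref{lemLevel} shows that the level of $\cO_f$ is strictly larger than that of $\cO_e$. So a chain of extremal orbits has at most $\beta+1$ members.

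Conversely, choose an orbit $\cO^{(\beta)}$ which is open in $S_\beta$. For $j=\beta-1,\dots,0$, choose an orbit $\cO^{(j)}$ which is open in $S_j$ and whose closure contains $\cO^{(j+1)}$. By Lemma~\ref{lemD}, $\cO^{(j)}$ has level $j$. These $\beta+1$ orbits are thus distinct, and they are extremal by Lemma~\ref{lemLevel}.
\end{proof}

\section{Uniform growth estimates}
We now pass from single rays to all of $\Omega_\p$, and prove Theorems~\ref{thm2} and \ref{thm3}.

\subsection{Unitary representations}
\begin{cor}\label{corUniform}
Let $(\pi,\cH)$ be irreducible and unitary, let $0\ne v\in\cH^{[K]}$ and put $\cF:=\spann\pi(K)v$. Let $(N,\beta)$ be the largest of the pairs which Theorem~\ref{thm1} attaches to the vertices $x_0$ of $\ol{\Omega_\fa}$ and the vectors in $\cF$. Then
$$\sup_{\delta(x)\ge\eps}\|\ee^{i\del\pi(x)}v\|^2\asymp\eps^{-N}\log^\beta(1/\eps)\qquad\text{as}\quad\eps\searrow0 .$$
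\end{cor}
\begin{proof}
For linear maps $T:\cF\to\cH$, the quantity $\sup_{k\in K}\|T\pi(k)v\|$ is comparable to the Hilbert--Schmidt norm of $T$. Since $\Omega_\p=\Ad(K)\Omega_\fa$, the supremum is comparable to the maximum of $\|\ee^{i\del\pi(x)}|_\cF\|^2_{\rm HS}$ on the polytope $(1-\frac2\pi\eps)\ol{\Omega_\fa}$. This function of $x$ is convex by the spectral theorem, so its maximum is attained at a vertex.
\end{proof}

\begin{ex}
In the following two cases, $\fk'=\fk$ at every vertex. Let $\Lambda:=\lambda+\rho_\fk$, where $\lambda$ is the highest weight of the $K$-type $\cE$.

(a) Let $\g=\fsl(n,\R)$. The tripotents at the vertices are the partial isometries of size $p\times q$, where $p+q=n$. For rank $j$, one finds $N_e(\cE)=\Lambda_1+\dots+\Lambda_j$, with $\Lambda_i=\lambda_i+\frac n2-i$. If $2j=n$, there are two orbits, and the last term occurs with either sign.

(b) Let $\g=\mathfrak{sp}(2n,\R)$. The tripotents are the symmetric $n\times n$ matrices with eigenvalues in $\{0,\pm1\}$. Their orbits are indexed by pairs $(a,b)$ with $a+b\le n$, and
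$$N_e(\cE)=\sum_{i\le a}\Lambda_i-\sum_{i>n-b}\Lambda_i,\qquad \Lambda_i=\lambda_i+\tfrac{n+1}2-i .$$

Maximizing over all tripotents gives the formula stated in the introduction. Smaller representations can have smaller exponents. For the $K$-fixed vector in $L^2(\mathbb{RP}^{n-1})$, $n\ge3$, only ranks $j\le1$ occur in (a), so $N=\frac n2-1$. This agrees with the explicit formula $\|\ee^{i\del\pi(x)}1\|^2=\int_{S^{n-1}}|u^\top\ee^{-2ix}u|^{-n/2}du$.
\end{ex}

\subsection{The complexified Iwasawa components}
Here we may assume that $G=G_\R$ is linear. The components $\kappa(g)$ and $\alpha(g)$ are determined up to the finite group $K_\C\cap A_\C$. It acts unitarily on $\g_\C$, so it does not affect the norms below. Recall also that $s(g^{-1})=s(g)$.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $\kappa,\alpha,\eta$ be the components of $g=\exp(-ix)k$. Since $\Ad(g)$ is unitary, $s(\alpha\eta)=s(\kappa)$. The spectral radius of $\Ad(\alpha\eta)$ is $s(\alpha)$. Hence
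\begin{equation}\label{Iw}
s(\alpha)\le s(\kappa)\qquad\text{and}\qquad s(\eta)\le s(\alpha)s(\alpha\eta)\le s(\kappa)^2 .
\end{equation}

\emph{Lower bounds.} The suprema over $k$ are $\Ad(K)$-invariant in $x$. So we may assume that $x\in\Omega_\fa$ and that $t:=r_{\rm spec}(\ad x)=\gamma(x)$ for a positive root $\gamma$. Choose a root vector $e$ for $\gamma$ such that $([\theta e,e],e,-\theta e)$ is an $\fsl_2$-triple. Then $x-\frac t2[\theta e,e]\in\fa$ centralizes this triple. Take $k:=\exp(-\frac\pi4(e+\theta e))$. The Iwasawa decomposition of
$$\frac1{\sqrt2}\begin{pmatrix}\ee^{-it/2}&-\ee^{-it/2}\\ \ee^{it/2}&\ee^{it/2}\end{pmatrix}\in{\rm SL}(2,\C)$$
shows that $\alpha^\gamma=\cos t$ and $\eta=\exp(i\tan(t)\,e)$. Thus $s(\kappa)\ge s(\alpha)\ge1/\cos t$ and $s(\eta)\ge\max(1,\tan^2t)$, as required.

\emph{Upper bounds.} By (\ref{Iw}), it suffices to bound $\phi(x,k):=\|\Ad(\kappa)^{-1}\|_{\rm HS}\ge s(\kappa)$. The function $g\mapsto\|\Ad(\kappa(g))^{-1}\|_{\rm HS}$ is smooth and semialgebraic on $K_\C A_\C N_\C$. Hence
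$$\Phi(\eps):=\max_{\delta(x)\ge\eps,\,k\in K}\phi(x,k)\qquad\text{and}\qquad\Phi_1(\eps):=\max_{\delta(x)\ge\eps,\,k\in K}|\nabla_k\phi(x,k)|$$
are globally subanalytic. A positive globally subanalytic function of one variable is asymptotic at $0$ to a constant times a power \cite{vdD86}. So $\Phi\asymp\eps^{-r}$ and $\Phi_1=O(\eps^{-M_0})$ for some $r,M_0\ge0$. For each small $\eps$, there is therefore an $x$ with $\delta(x)\ge\eps$ such that $\phi(x,\cdot)\ge\frac12\Phi(\eps)$ on a ball in $K$ of radius $\asymp\eps^{M_0}$. We must show that $r\le1$.

Let $\tau$ be the representation of $K$ on $\g_\C^{\otimes n}$. Let $\pi$ be the unitary principal series representation induced from $\tau|_M\times1\times1$, where $M=Z_K(\fa)$. It is a finite sum of irreducible unitary representations. The functions $f_u(k):=\tau(k)^{-1}u$ form a copy of $\tau$ in $\pi$, and analytic continuation of the compact picture gives
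$$(\ee^{i\del\pi(x)}f_u)(k)=\alpha^{-\rho}\,\tau(\kappa)^{-1}u .$$
Here $2\rho$ is the sum of the $d:=\dim_\C N_\C$ positive roots, counted with multiplicity. So $|\alpha^{-2\rho}|\ge\phi^{-d}$ by (\ref{Iw}). The eigenvalues of any $Z_e$ in $\tau$ are at most $2n$, and $\rho_e\le\frac12\dim K$. Summing over an orthonormal basis of vectors $u$ and applying Corollary~\ref{corUniform}, we obtain
$$\int_K\phi(x,k)^{2n-d}\,dk\le\sum_u\|\ee^{i\del\pi(x)}f_u\|^2\le C_n\,\eps^{-2n-\dim K}\qquad(\delta(x)\ge\eps).$$
For $2n\ge d$, it follows that $r(2n-d)-M_0\dim K\le2n+\dim K$. Letting $n\to\infty$ gives $r\le1$.
\end{proof}

\subsection{Banach representations}
The equations satisfied by $T_\eps v$ degenerate as $\eps\to0$. They become uniformly elliptic after an In\"on\"u--Wigner contraction of $\g$ along $\h$, and this replaces the use of the Casselman--Wallach theorem.

\begin{proof}[Proof of Theorem~\ref{thm3}]
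Let $\cF\subseteq E^\infty$ be a finite-dimensional subspace which contains $v$ and is stable under $K$ and $Z(\g)$. Every smooth, right $K$-finite and $Z(\g)$-finite function on $G$ extends holomorphically to $\wxi$ (\cite[Appendix~A]{Si24}, following \cite{KSch09}). We apply this to the functions $\varphi(\pi(\cdot)w)$, for $w\in\cF$ and $\varphi\in E^*$. By the closed graph theorem, the extension depends continuously on $\varphi$. This defines a holomorphic map $\wxi\to E^{**}$. Its values lie in $E$ on $G$, and hence everywhere. So the orbit maps extend, $T_\eps\cF\subseteq E^\infty$, and (\ref{comm}) holds on $\cF$ for $u\in\fk$ and $u\in Z(\g)$.

Fix $x_0\in\del\Omega_\p$. Let $D_\eps$ be the linear map of $\g$ which is $1$ on $\h$ and $\eps$ on $\h^\perp$. Since $\h$ is a subalgebra, the bracket $D_\eps^{-1}[D_\eps X,D_\eps Y]$ is polynomial in $\eps$. Denote its adjoint representation by $\ad_\eps$. In the chart $X\mapsto\exp(D_\eps X)$, the left invariant vector field of $D_\eps Y$ is
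$$\widetilde Y(X)=\frac{\ad_\eps X}{1-\ee^{-\ad_\eps X}}\,Y ,$$
which is analytic in $(\eps,X)$ near $(0,0)$. For $\varphi\in E^*$ with $\|\varphi\|\le1$, consider
$$F(X):=\varphi\circ\pi(\exp D_\eps X)\,T_\eps|_\cF\in\cF^* .$$
Let $Y$ run through an orthonormal basis of $\fk$ adapted to the subspaces $\fk_s$. Put $\eps_Y:=1$ if $s\in\{0,1\}$ and $\eps_Y:=\eps$ otherwise, and let $A_Y:=\eps_YD_\eps^{-1}c_\eps Y$. By (\ref{rot}), $A_Y$ is analytic at $\eps=0$, where it takes the value
$$Y\quad(s=0),\qquad\cos(\tfrac{s\pi}2)Y+i\sin(\tfrac{s\pi}2)Y^\sharp\quad(0<s<1),\qquad Y+iY^\sharp\quad(s=1).$$
Let $C_\g$ be the Casimir element, and let $\widetilde C$ be the operator $\eps^2C_\g$ written in our chart. Its coefficients are also analytic at $\eps=0$. By (\ref{comm}),
$$\widetilde A_YF=\eps_YF\circ Y\qquad\text{and}\qquad\widetilde CF=\eps^2F\circ C_\g .$$
For any constant $R>0$, we therefore have
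$$\Big(R\sum_Y\ol{\widetilde A_Y}\,\widetilde A_Y+\widetilde C\Big)F=R\sum_Y\eps_Y\big(\ol{\widetilde A_Y}F\big)\circ Y+\eps^2F\circ C_\g .$$
The principal symbol of this system is scalar and real. At $(\eps,X)=(0,0)$, it equals
$$R\sum_Y|\xi(A_Y)|^2+\big|\xi|_{\p\cap\h^\perp}\big|^2-\big|\xi|_{\fk\cap\h^\perp}\big|^2\qquad(\xi\in\g^*).$$
The sum over $Y$ vanishes only if $\xi$ vanishes on $\p_0^\perp$, and then the other two terms add up to $|\xi|^2$. So the symbol is positive definite for large $R$. The system is thus uniformly elliptic, with uniformly smooth coefficients, on a fixed ball $B_0$ around $0$ and for all small $\eps$. The interior Schauder estimates \cite{DN55} yield
$$\|dF(0)\|\le C\sup_{B_0}\|F\|\le C'\,\|T_\eps|_\cF\|,$$
since $\exp(D_\eps B_0)$ stays in a compact subset of $G$. As $h\in\h^\perp$, we have $dF(0)h=\eps\,\varphi\circ hT_\eps|_\cF$. Taking the supremum over $\varphi$ gives $\|\del_\eps T_\eps|_\cF\|\le N\eps^{-1}\|T_\eps|_\cF\|$ for some $N$. By Gronwall's lemma, $\|T_\eps|_\cF\|=O(\eps^{-N})$.

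It remains to make this uniform in $x$. For $x\in\Omega_\fa$, put
$$\Psi(x):=\sup_{y\in\fa}\big\|\ee^{-B(y+ix,y+ix)}\pi(\exp y)\,\ee^{i\del\pi(x)}|_\cF\big\| .$$
Since $\|\pi(\exp y)\|\le C\ee^{C|y|}$, we have $\Psi(x)\asymp\|\ee^{i\del\pi(x)}|_\cF\|$. By the three lines theorem, $\log\Psi$ is convex. So the radial bounds at the finitely many vertices of $\ol{\Omega_\fa}$ give $\|\ee^{i\del\pi(x)}|_\cF\|\le C\delta(x)^{-N}$ on $\Omega_\fa$. Finally, $\Omega_\p=\Ad(Q)\Omega_\fa$ for a compact subset $Q\subseteq K$, and $\cF$ is $K$-invariant. This proves (\ref{Simon}).
\end{proof}

\end{document}
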